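\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Expe}{\mathbb{E}}
\newcommand{\Amat}{\mathbf{A}}
\newcommand{\Gmat}{\mathbf{G}}
\newcommand{\Hmat}{\mathbf{H}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\wvec}{\mathbf{w}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\zvec}{\mathbf{z}}
\newcommand{\Ovec}{\mathbf{0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

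\title{An elementary proof of robustness to unknown error\\
for bounded orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brugiapaglia and Adcock proved that quadratically-constrained basis pursuit, applied to random samples of a bounded orthonormal system, remains robust when its threshold underestimates the measurement error. Their proof relies on a restricted isometry theorem and on the spectral theory of heavy-tailed random matrices. We give a short, self-contained proof of the full theorem, in which the only probabilistic tools are the inequalities of Markov and Hoeffding. A second moment computation replaces the spectral theory. A one-sided inequality, proved one level set at a time, replaces the restricted isometry property. For Fourier and Chebyshev systems the argument also enlarges the admissible range of sparsities.
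\end{abstract}

\section{Introduction}

This note concerns the recovery of a vector $\xvec\in\CC^N$ from measurements $\yvec=\Amat\xvec+\evec\in\CC^m$ by \emph{Quadratically-Constrained Basis Pursuit} (QCBP),
\begin{equation}\label{eq:QCBP}
\min_{\zvec\in\CC^N}\|\zvec\|_1\quad\text{s.t.}\quad\|\Amat\zvec-\yvec\|_2\le\eta .
\end{equation}
The classical error bounds of compressed sensing require $\|\evec\|_2\le\eta$, so that $\xvec$ itself is feasible. Brugiapaglia and Adcock \cite{BA} dispensed with this requirement. Their principal theorem, announced with Archibald in \cite{BAA}, treats matrices obtained by sampling a \emph{Bounded Orthonormal System} (BOS), a class that contains the usual Fourier and polynomial models. Our aim is to prove that theorem from first principles.

\subsection{Problem setting}

\paragraph{Notation} We write $[N]=\{1,\dots,N\}$. For $S\subseteq[N]$, the restriction of $\zvec$ to $S$ is $\zvec_S$ and the complement of $S$ is $\overline S$. The $\ell^1$ distance from $\xvec$ to the set of $s$-sparse vectors is $\sigma_s(\xvec)_1$. The Frobenius norm is $\|\cdot\|_F$. Results of \cite{BA} are numbered as in its arXiv version.

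\begin{defn}[QCBP decoder]
For $\eta\ge0$, let $\Delta_\eta(\yvec)$ be the set of minimizers of \eqref{eq:QCBP}, or $\{\Ovec\}$ if the program is infeasible. By $\|\xvec-\Delta_\eta(\yvec)\|_p$ we mean the supremum of $\|\xvec-\widehat\xvec\|_p$ over $\widehat\xvec\in\Delta_\eta(\yvec)$.
\end{defn}

\begin{defn}[Sampling matrix of a BOS]
Let $\nu$ be a probability measure on a set $\mathcal D$. Functions $\phi_1,\dots,\phi_N:\mathcal D\to\CC$ form a \emph{BOS with constant} $K\ge1$ if they are orthonormal in $L^2(\nu)$ and $|\phi_j(t)|\le K$ for all $j$ and $t$. The associated \emph{sampling matrix} has entries $A_{ij}=m^{-1/2}\phi_j(t_i)$, where $t_1,\dots,t_m$ are independent with law $\nu$.
\end{defn}

Let $\mathcal C_N(t)=\frac1N\sum_{j=1}^N|\phi_j(t)|^2$, so that the $i$th row of $\Amat$ has squared norm $\frac Nm\mathcal C_N(t_i)$. We use two parameters,
\[
\xi=\Expe\max_{i\in[m]}|\mathcal C_N(t_i)-1|
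\qquad\text{and}\qquad
\omega=\Prob\Big\{\min_{i\in[m]}\mathcal C_N(t_i)<\tfrac15\Big\}.
\]
The first is the \emph{distortion} of \cite{BA}. The second is the probability that some row is short, and Markov's inequality gives $\omega\le\frac54\xi$. Finally, for $s\in\NN$ and $\varepsilon\in(0,1)$, we set
\[
\Lcal_0=K^2\big(\ln^2(4K^2s)\ln(8N)+\ln(2/\varepsilon)\big),
\qquad d=2\cdot10^6 .
\]
None of the numerical constants has been optimized.

\subsection{Main contributions}

The result to be proved is the following.

\begin{thm}[Robustness to unknown error for BOSs {\cite[Theorem 4.12]{BA}}]\label{thm:main}
There are universal constants $C,D,E$ and, for each $D_1>0$, a constant $c$ with the following property. Let $\Amat\in\CC^{m\times N}$, $N\ge2$, be the sampling matrix of a BOS with constant $K$. Let $s\in\NN$, $\varepsilon\in(0,1)$ and $\Lcal\ge\Lcal_0$, and suppose that
\begin{equation}\label{eq:hyp}
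\xi\le D_1\sqrt{\frac{m^2\ln(m)}{N}},\qquad
s\le\frac{\varepsilon\sqrt N}{c\,\Lcal\ln^{1/2}(N)},\qquad
m=\lceil d\,s\,\Lcal\rceil .
\end{equation}
Then, with probability at least $1-\varepsilon$, all $\xvec\in\CC^N$, $\evec\in\CC^m$, $\eta\ge0$ and $1\le p\le2$ satisfy
\begin{equation}\label{eq:main}
\|\xvec-\Delta_\eta(\Amat\xvec+\evec)\|_p\le\frac{C\sigma_s(\xvec)_1}{s^{1-1/p}}
+s^{\frac1p-\frac12}\Big(D\eta+E\Lcal^{\frac12}\max\{\|\evec\|_2-\eta,0\}\Big).
\end{equation}
\end{thm}

This contains the statement of \cite{BA}. That statement has the further hypothesis $\xi\le D_2$, which we do not need, and it uses the factor
\[
\Lcal=4K^2a\max\{16\ln(4K^2sa)\ln(N),\;2\ln(4a/\varepsilon)\},\qquad a=\ln(4K^2s).
\]
Since $a>1$ and $\ln(8N)\le4\ln(N)$, this factor is at least $K^2(32a^2\ln(N)+4\ln(4/\varepsilon))\ge\Lcal_0$.

We obtain Theorem~\ref{thm:main} from a more explicit estimate.

\begin{thm}[Explicit recovery guarantee]\label{thm:explicit}
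Let $\Amat\in\CC^{m\times N}$ be the sampling matrix of a BOS with constant $K$. Let $s\in[N]$, $\varepsilon\in(0,1)$ and $m\ge d\,s\,\Lcal_0$. With probability at least
\[
1-\frac\varepsilon2-\frac{100\,m^2}{N}-\omega ,
\]
all $\xvec\in\CC^N$, $\evec\in\CC^m$, $\eta\ge0$ and $1\le p\le2$ satisfy
\begin{equation}\label{eq:explicit}
\|\xvec-\Delta_\eta(\Amat\xvec+\evec)\|_p\le\frac{4\sigma_s(\xvec)_1}{s^{1-1/p}}
+s^{\frac1p-\frac12}\Big(80\,\eta+47\sqrt{\frac ms}\,\max\{\|\evec\|_2-\eta,0\}\Big).
\end{equation}
\end{thm}

The proof consists of three propositions, each of which replaces one part of the argument in \cite{BA}.
\begin{itemize}
\item \emph{The recovery estimate.} In \cite{BA} it passes through the robust null space property, robust instance optimality and simultaneous quotients. Proposition~\ref{prop:det} compares the minimizer with one feasible point.
\item \emph{The quotient bound.} In \cite{BA} it rests on a deviation inequality for singular values, proved by decoupling and two theorems on heavy-tailed matrices from \cite{Vershynin}. Proposition~\ref{prop:Q} uses the Frobenius norm of the off-diagonal part of $\Amat\Amat^*$.
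\item \emph{The restricted isometry property.} In \cite{BA} it is quoted from \cite{CDTW}, where it is established by chaining. Only a lower bound with a crude constant is needed, and Proposition~\ref{prop:L} proves one directly.
\end{itemize}
Section~\ref{sec:examples} specializes the result to the Fourier and Chebyshev systems. It is not used in the proof.

\subsection{Related literature}

\subsubsection{Unknown errors}
Absorbing the error into the signal by means of a preimage of small $\ell^1$ norm is the idea behind the quotient property of Wojtaszczyk \cite{Wojtaszczyk}; see also \cite{Foucart} and, for matrices with independent heavy-tailed entries, \cite{KKR}. We take three ingredients from \cite{BA} and reprove them: absorbing only the part of the error that exceeds $\eta$, choosing the preimage by the pseudoinverse, and computing the second moment of the inner product of two rows. There the second moment serves to estimate a parameter in the deviation inequality. Our observation is that it already controls the spectrum. The cone inequality in Section~\ref{sec:det} is the standard one \cite{CRT,FR}. We know of no proof of Theorem~\ref{thm:main} other than that of \cite{BA}.

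\subsubsection{Isometry bounds for bounded orthonormal systems}
Proposition~\ref{prop:L} is a restricted eigenvalue bound in the sense of \cite{BRT}, and as a statement it is not new. Up to constants it follows from the generic chaining estimate \cite[Theorem 1.1]{BDJR}. A version for BOSs, derived from \cite{CDTW}, appears in \cite{TW}. The combination of Maurey's empirical method \cite{Pisier} with level sets goes back, in this context, to Bourgain \cite{Bourgain} and Haviv and Regev \cite{HR}. For flat unitary matrices, Burstein, Iosevich and Krause \cite{BIK} recently saved a logarithm by an entropic descent argument. The chaining and descent proofs give nearly isometric bounds, and they have to coordinate approximations across levels.

\subsubsection{Margin bounds}
Since we can afford to lose a constant factor, we treat each level separately. At a single level our argument is the one that Schapire, Freund, Bartlett and Lee \cite{SFBL} used to bound the error of voting classifiers, in a multiplicative form similar to that of \cite{GZ}. We then sum these bounds over dyadic levels.

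\section{A deterministic recovery estimate}\label{sec:det}

In this section we reduce \eqref{eq:explicit} to two properties of the matrix $\Amat$. The first is a \emph{lower isometry inequality},
\begin{equation}\tag{L}\label{eq:L}
\|\zvec\|_2\le\frac{\|\zvec\|_1}{4\sqrt s}+10\|\Amat\zvec\|_2,\qquad\forall\zvec\in\CC^N .
\end{equation}
The second is a \emph{quotient bound},
\begin{equation}\tag{Q}\label{eq:Q}
\forall\wvec\in\CC^m,\ \exists\uvec\in\CC^N\ \text{such that}\quad
\Amat\uvec=\wvec\quad\text{and}\quad\|\uvec\|_1\le\sqrt{10m}\,\|\wvec\|_2 .
\end{equation}

\begin{prop}[Lower isometry and quotient bound $\Rightarrow$ Robustness]\label{prop:det}
Let $s\le\min\{m,N\}$. If $\Amat\in\CC^{m\times N}$ satisfies \eqref{eq:L} and \eqref{eq:Q}, then \eqref{eq:explicit} holds for all $\xvec$, $\evec$, $\eta\ge0$ and $1\le p\le2$.
\end{prop}

\begin{proof}
Put $r=\max\{\|\evec\|_2-\eta,0\}$. By \eqref{eq:Q} there is a vector $\uvec$ with $\Amat\uvec=r\evec/\|\evec\|_2$ and $\|\uvec\|_1\le\sqrt{10m}\,r$; we take $\uvec=\Ovec$ if $r=0$. The point $\xvec+\uvec$ is feasible for \eqref{eq:QCBP}, because its residual has norm $\|\evec\|_2-r\le\eta$. Hence minimizers exist, and each minimizer $\xvec+\hvec$ satisfies
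\begin{equation}\label{eq:compare}
\|\xvec+\hvec\|_1\le\|\xvec\|_1+\|\uvec\|_1,\qquad
\|\Amat\hvec\|_2\le\eta+\|\evec\|_2\le2\eta+r .
\end{equation}
Let $S$ index $s$ entries of $\xvec$ of largest modulus. The triangle inequality on $S$ and on $\overline S$ gives
\[
\|\xvec+\hvec\|_1\ge\|\xvec\|_1-2\sigma_s(\xvec)_1+\|\hvec\|_1-2\|\hvec_S\|_1 .
\]
Set $R=\sigma_s(\xvec)_1+\frac12\|\uvec\|_1+10\sqrt s\,\|\Amat\hvec\|_2$. Using \eqref{eq:compare}, the bound $\|\hvec_S\|_1\le\sqrt s\|\hvec\|_2$ and then \eqref{eq:L}, we find
\[
\|\hvec\|_1\le2\sigma_s(\xvec)_1+\|\uvec\|_1+2\sqrt s\,\|\hvec\|_2\le2R+\tfrac12\|\hvec\|_1 .
\]
Thus $\|\hvec\|_1\le4R$, and \eqref{eq:L} yields $\sqrt s\,\|\hvec\|_2\le2R$. By H\"older's inequality,
\[
\|\hvec\|_p\le\|\hvec\|_1^{2/p-1}\|\hvec\|_2^{2-2/p}\le4R\,s^{1/p-1}.
\]
Finally, $4R\le4\sigma_s(\xvec)_1+80\sqrt s\,\eta+(2\sqrt{10m}+40\sqrt s)\,r$, and the coefficient of $r$ is at most $47\sqrt m$.
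\end{proof}

\begin{rmrk}[General matrices]
The comparison \eqref{eq:compare} also shortens the general analysis of QCBP in \cite{BA}. Suppose that the restricted isometry constant of $\Amat$ satisfies $\delta_{2s}<4/\sqrt{41}$. By \cite[Theorems 4.25 and 6.13]{FR}, there are $C',D'$ depending only on $\delta_{2s}$ such that, for all $\xvec,\hvec$ and $1\le p\le 2$,
\[
\|\hvec\|_p\le C's^{\frac1p-1}\big(\|\xvec+\hvec\|_1-\|\xvec\|_1+2\sigma_s(\xvec)_1\big)
+D's^{\frac1p-\frac12}\|\Amat\hvec\|_2 .
\]
If \eqref{eq:Q} holds with $\sqrt s\,\mathcal Q$ in place of $\sqrt{10m}$, inserting \eqref{eq:compare} gives
\[
\|\hvec\|_p\le2C's^{\frac1p-1}\sigma_s(\xvec)_1+s^{\frac1p-\frac12}\big(2D'\eta+(C'\mathcal Q+D')r\big).
\]
This is \cite[Corollary 2.23]{BA}, from which the Gaussian theorem of that paper is deduced. The statement about arbitrary decoders \cite[Theorem 2.21]{BA} is not needed for either result.
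\end{rmrk}

\section{Random sampling matrices}\label{sec:random}

From now on $\Amat$ is the sampling matrix of a BOS with constant $K$. We verify \eqref{eq:Q} in Section~\ref{sec:Q} and \eqref{eq:L} in Section~\ref{sec:L}. Both theorems then follow in Section~\ref{sec:proofs}.

\subsection{Quotient estimate based on a second moment}\label{sec:Q}

\begin{prop}[Quotient bound in probability]\label{prop:Q}
Property \eqref{eq:Q} holds with probability at least $1-100m^2/N-\omega$.
\end{prop}

\begin{proof}
The Gram matrix $\Gmat=\frac mN\Amat\Amat^*$ has entries $G_{ik}=\frac1N\sum_j\phi_j(t_i)\overline{\phi_j(t_k)}$. Its diagonal entries are the numbers $\mathcal C_N(t_i)$. For $i\ne k$, independence and orthonormality give
\[
\Expe|G_{ik}|^2=\frac1{N^2}\sum_{j,l=1}^N\Big|\int\phi_j\overline{\phi_l}\,\mathrm d\nu\Big|^2=\frac1N .
\]
So the off-diagonal part $\Hmat$ of $\Gmat$ satisfies $\Expe\|\Hmat\|_F^2\le m^2/N$. By Markov's inequality and the definition of $\omega$, with the stated probability we have both $\|\Hmat\|_F\le\frac1{10}$ and $\min_iG_{ii}\ge\frac15$. The Frobenius norm dominates the operator norm, so every eigenvalue of $\Gmat$ is then at least $\frac1{10}$. Given $\wvec$, the vector $\uvec=\frac mN\Amat^*\Gmat^{-1}\wvec$ satisfies $\Amat\uvec=\wvec$ and
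\[
\|\uvec\|_1^2\le N\|\uvec\|_2^2=m\,\wvec^*\Gmat^{-1}\wvec\le10m\|\wvec\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Lower isometry based on level sets}\label{sec:L}

We use Hoeffding's inequality \cite{Hoeffding}: an average of $n$ independent random variables with values in $[-b,b]$ differs from its mean by more than $\lambda$ with probability at most $2\exp(-n\lambda^2/(2b^2))$. For complex variables of modulus at most $\sqrt2$, we apply it to the real and imaginary parts with deviation $\lambda/\sqrt2$. The probability of a deviation larger than $\lambda$ is then at most $4\exp(-n\lambda^2/8)$.

\begin{prop}[Lower isometry in probability]\label{prop:L}
If $m\ge d\,s\,\Lcal_0$, then \eqref{eq:L} holds with probability at least $1-\varepsilon/2$.
\end{prop}

\begin{proof}
Let $\nu_m=\frac1m\sum_i\delta_{t_i}$ be the empirical measure. Put $J=\lceil\log_4(K^2s)\rceil+7$ and, for $k\in[J]$,
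\[
\lambda_k=2^{-k},\qquad n_k=16J\,4^k,\qquad\gamma_k=n_k\ln(8N)+\ln(2/\varepsilon).
\]
Let $\mathcal V$ consist of the $4N$ functions $\sqrt2\,\zeta\phi_j/K$ with $\zeta\in\{\pm1,\pm\mathrm i\}$ and $j\in[N]$. Let $\mathcal F_k$ be the set of averages of $n_k$ elements of $\mathcal V$, with repetitions allowed. Thus $|\mathcal F_k|\le(4N)^{n_k}$.

\medskip\noindent\emph{Step 1: a union bound.}
For a fixed measurable set $B\subseteq\mathcal D$,
\[
\Expe\mathrm e^{-m\nu_m(B)}=\big(1-(1-\mathrm e^{-1})\nu(B)\big)^m\le\mathrm e^{-m\nu(B)/2}.
\]
By Markov's inequality, $\nu(B)>2\nu_m(B)+2\gamma/m$ has probability at most $\mathrm e^{-\gamma}$. Moreover, $\sum_k|\mathcal F_k|\mathrm e^{-\gamma_k}\le\frac\varepsilon2\sum_k2^{-n_k}\le\frac\varepsilon2$. Hence, with probability at least $1-\varepsilon/2$,
\begin{equation}\label{eq:union}
\nu\{|g|>2\lambda_k\}\le2\nu_m\{|g|>2\lambda_k\}+\frac{2\gamma_k}m,
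\qquad\forall k\in[J],\ \forall g\in\mathcal F_k .
\end{equation}
Fix sample points for which \eqref{eq:union} holds. We show that they satisfy \eqref{eq:L}.

\medskip\noindent\emph{Step 2: averaging.}
By homogeneity we may assume $\|\zvec\|_1=1/K$. The function $f=\sum_jz_j\phi_j$ then satisfies
\[
|f|\le1,\qquad\int|f|^2\,\mathrm d\nu=\|\zvec\|_2^2,\qquad\int|f|^2\,\mathrm d\nu_m=\|\Amat\zvec\|_2^2 .
\]
It is a convex combination of elements of $\mathcal V$, because the square with vertices $\pm\sqrt2,\pm\mathrm i\sqrt2$ contains the unit disc. Draw $n_k$ independent elements of $\mathcal V$ according to the weights of this combination, and let $g\in\mathcal F_k$ be their average. For each $t\in\mathcal D$, Hoeffding's inequality gives
\[
\Prob_g\{|g(t)-f(t)|>\lambda_k\}\le4\mathrm e^{-2J}\le4^{1-J}=:\beta ,
\]
and therefore
\[
\one_{\{|f(t)|>3\lambda_k\}}-\beta\le\Prob_g\{|g(t)|>2\lambda_k\}\le\one_{\{|f(t)|>\lambda_k\}}+\beta .
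\]
Take the expectation of \eqref{eq:union} over $g$. Using the first of these two bounds on the left and the second on the right, we obtain
\begin{equation}\label{eq:level}
\nu\{|f|>3\lambda_k\}\le2\nu_m\{|f|>\lambda_k\}+3\beta+\frac{2\gamma_k}m,\qquad\forall k\in[J].
\end{equation}

\medskip\noindent\emph{Step 3: summing the levels.}
Every $v\in[0,1]$ satisfies
\[
v^2\le9\lambda_J^2+36\sum_{k=1}^J\lambda_k^2\one_{\{v>3\lambda_k\}}
\qquad\text{and}\qquad
\sum_{k=1}^J\lambda_k^2\one_{\{v>\lambda_k\}}\le\frac43v^2 .
\]
The first holds because either $v\le3\lambda_J$ or $3\lambda_k<v\le6\lambda_k$ for some $k\in[J]$. The second is a geometric series. Take $v=|f(t)|$, integrate the first inequality against $\nu$, insert \eqref{eq:level}, and integrate the second against $\nu_m$. Since $\sum_k\lambda_k^2\le\frac13$ and $\lambda_k^2n_k=16J$, the result is
\begin{equation}\label{eq:sum}
\|\zvec\|_2^2\le96\|\Amat\zvec\|_2^2+153\cdot4^{-J}+\frac{1152J^2\ln(8N)+24\ln(2/\varepsilon)}{m}.
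\end{equation}
We have $4^J\ge4^7K^2s$ and $J\le6\ln(4K^2s)$. So the last two terms of \eqref{eq:sum} are at most $153/(4^7K^2s)$ and $41472/(dK^2s)$, respectively. Each of these is less than $1/(32K^2s)=\|\zvec\|_1^2/(32s)$. Hence $\|\zvec\|_2^2\le96\|\Amat\zvec\|_2^2+\|\zvec\|_1^2/(16s)$, which implies \eqref{eq:L}.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Propositions~\ref{prop:Q} and~\ref{prop:L}, properties \eqref{eq:Q} and \eqref{eq:L} hold together with the stated probability. Since $m\ge s$, Proposition~\ref{prop:det} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=(d+1)\max\{30,5D_1\}$ and put $\theta=(d+1)\varepsilon/c$. Since $s\Lcal\ge1$, the hypotheses \eqref{eq:hyp} give
\[
s\le m\le(d+1)s\Lcal\le\theta\sqrt{N/\ln(N)}\le N .
\]
Consequently,
\[
\frac{100m^2}N\le\frac{100\theta^2}{\ln2}\le\frac\varepsilon4
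\qquad\text{and}\qquad
\omega\le\frac54\xi\le\frac54D_1\theta\le\frac\varepsilon4 .
\]
By Theorem~\ref{thm:explicit}, estimate \eqref{eq:explicit} holds with probability at least $1-\varepsilon$. As $m/s\le(d+1)\Lcal$, it implies \eqref{eq:main} with $C=4$, $D=80$ and $E=47\sqrt{d+1}$.
\end{proof}

\section{Examples}\label{sec:examples}

For the systems studied in \cite{BA}, no estimate of the distortion is required, because $\omega=0$. We first record what this yields.

\begin{cor}[Systems without short rows]\label{cor:noshort}
Suppose that $\mathcal C_N(t)\ge\frac15$ for all $t\in\mathcal D$. Then the conclusion of Theorem~\ref{thm:main} holds with \eqref{eq:hyp} replaced by
\[
s\le\frac{\sqrt{\varepsilon N}}{20(d+1)\Lcal},\qquad m=\lceil d\,s\,\Lcal\rceil .
\]
\end{cor}

\begin{proof}
Here $\omega=0$ and $m\le(d+1)s\Lcal\le\sqrt{\varepsilon N}/20$, so $100m^2/N\le\varepsilon/4$. Apply Theorem~\ref{thm:explicit}.
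\end{proof}

Compared with \eqref{eq:hyp}, the factor $\ln^{1/2}(N)$ has disappeared and $\varepsilon$ has become $\sqrt\varepsilon$. For these systems, this settles the second open problem in the conclusions of \cite{BA}.

\subsection{Fourier measurements and subsampled isometries}

We have $\mathcal C_N\equiv1$ for harmonic and nonharmonic Fourier measurements, and for rows drawn independently and uniformly from a unitary matrix. Since $\ln\frac2{2-\varepsilon}\le\varepsilon$, Corollary~\ref{cor:noshort} contains \cite[Theorem 4.13]{BA}.

For subsampled isometries the restriction $m\lesssim\sqrt{\varepsilon N}$ has the right order. Two rows coincide with probability at least $1-\exp(-m(m-1)/(2N))$. In that case some $\evec$ lies at distance more than $\eta$ from the range of $\Amat$. The decoder then returns $\Ovec$ for every $\xvec$, and \eqref{eq:main} fails for a $1$-sparse $\xvec$ of large norm. A failure probability $\varepsilon\le\frac12$ therefore forces $m(m-1)\le4\varepsilon N$.

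\subsection{Chebyshev polynomials}

Let $\phi_1=1$ and $\phi_{j+1}=\sqrt2\,T_j$ for $j\in[N-1]$, where $T_j(t)=\cos(j\arccos t)$. This is a BOS with $K=\sqrt2$ for the Chebyshev measure on $[-1,1]$. From $T_{2j}=2T_j^2-1$ we get
\[
T_j^2+T_{2j}^2=4T_j^4-3T_j^2+1\ge\tfrac7{16}.
\]
Sum this over $1\le j\le(N-1)/2$. There are at least $(N-2)/2$ terms, and each index in $[N-1]$ occurs at most twice. Hence
\[
N\mathcal C_N=1+2\sum_{j=1}^{N-1}T_j^2\ge1+\frac7{32}(N-2)>\frac N5 .
\]
Corollary~\ref{cor:noshort} now gives \cite[Theorem 5.2]{BA} on a larger range of sparsities, without the distortion estimate in Appendix~B of that paper.

\section{Conclusions}

Robustness of QCBP to unknown error for a BOS follows from a comparison with one feasible point, a second moment, and a union bound over level sets. We close with two comments on the hypotheses.
\begin{itemize}
\item Some assumption on the row norms is unavoidable. Given a BOS, adjoin to $\mathcal D$ a point of mass $\frac12$ at which all the $\phi_j$ vanish. Elsewhere, halve the measure and multiply the functions by $\sqrt2$. The new system is a BOS whose sampling matrix has a zero row with probability $1-2^{-m}$, and \eqref{eq:main} then fails as it does for repeated rows.
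\item The factor $J^2$ in \eqref{eq:sum} arises because each of the $J$ levels contributes one factor $J$. For flat unitary matrices one logarithm can be saved \cite{BIK}. We do not know how to achieve this by an argument as short as that of Proposition~\ref{prop:L}.
\end{itemize}

\begin{thebibliography}{10}

\bibitem{BRT}
P.~J. Bickel, Y.~Ritov, and A.~B. Tsybakov.
Simultaneous analysis of Lasso and Dantzig selector.
{\em Ann. Statist.}, 37(4):1705--1732, 2009.

\bibitem{Bourgain}
J.~Bourgain.
An improved estimate in the restricted isometry problem.
In {\em Geometric Aspects of Functional Analysis}, pages 65--70. Springer, 2014.

\bibitem{BA}
S.~Brugiapaglia and B.~Adcock.
Robustness to unknown error in sparse regularization.
{\em IEEE Trans. Inform. Theory}, 64(10):6638--6661, 2018. arXiv:1705.10299.

\bibitem{BAA}
S.~Brugiapaglia, B.~Adcock, and R.~K. Archibald.
Recovery guarantees for compressed sensing with unknown errors.
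In {\em Sampling Theory and Applications (SampTA)}. IEEE, 2017. arXiv:1702.04424.

\bibitem{BDJR}
S.~Brugiapaglia, S.~Dirksen, H.~C. Jung, and H.~Rauhut.
Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs.
{\em Appl. Comput. Harmon. Anal.}, 53:231--269, 2021.

\bibitem{BIK}
W.~Burstein, A.~Iosevich, and B.~Krause.
Fourier ratio and restricted isometry via entropic descent.
arXiv:2609.22568, 2026.

\bibitem{CRT}
E.~J. Cand\`es, J.~K. Romberg, and T.~Tao.
Stable signal recovery from incomplete and inaccurate measurements.
{\em Comm. Pure Appl. Math.}, 59(8):1207--1223, 2006.

\bibitem{CDTW}
A.~Chkifa, N.~Dexter, H.~Tran, and C.~G. Webster.
Polynomial approximation via compressed sensing of high-dimensional functions on lower sets.
{\em Math. Comp.}, 87(311):1415--1450, 2018.

\bibitem{Foucart}
S.~Foucart.
Stability and robustness of $\ell_1$-minimizations with Weibull matrices and redundant dictionaries.
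{\em Linear Algebra Appl.}, 441:4--21, 2014.

\bibitem{FR}
S.~Foucart and H.~Rauhut.
{\em A Mathematical Introduction to Compressive Sensing}.
Birkh\"auser, New York, 2013.

\bibitem{GZ}
W.~Gao and Z.-H. Zhou.
On the doubt about margin explanation of boosting.
{\em Artificial Intelligence}, 203:1--18, 2013.

\bibitem{HR}
I.~Haviv and O.~Regev.
The restricted isometry property of subsampled Fourier matrices.
In {\em Geometric Aspects of Functional Analysis}, pages 163--179. Springer, 2017.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KKR}
F.~Krahmer, C.~K\"ummerle, and H.~Rauhut.
A quotient property for matrices with heavy-tailed entries and its application to noise-blind compressed sensing.
arXiv:1806.04261, 2018.

\bibitem{Pisier}
G.~Pisier.
Remarques sur un r\'esultat non publi\'e de B.~Maurey.
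{\em S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Expos\'e V. \'Ecole Polytechnique, 1981.

\bibitem{SFBL}
R.~E. Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee.
Boosting the margin: a new explanation for the effectiveness of voting methods.
{\em Ann. Statist.}, 26(5):1651--1686, 1998.

\bibitem{TW}
H.~Tran and C.~Webster.
Analysis of sparse recovery for Legendre expansions using envelope bound.
arXiv:1810.02926, 2018.

\bibitem{Vershynin}
R.~Vershynin.
Introduction to the non-asymptotic analysis of random matrices.
In {\em Compressed Sensing: Theory and Applications}. Cambridge University Press, 2012.

\bibitem{Wojtaszczyk}
P.~Wojtaszczyk.
Stability and instance optimality for Gaussian measurements in compressed sensing.
{\em Found. Comput. Math.}, 10(1):1--13, 2010.

\end{thebibliography}

\end{document}
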